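\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\sys}[1]{\mathsf{#1}}
\newcommand{\G}{\sys{G4iSLt}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\imp}{\rightarrow}
\newcommand{\rn}[1]{\textup{(#1)}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\irule}[3]{\text{\scriptsize\rn{#1}}\;\dfrac{#2}{#3}}
\renewcommand{\qed}{\hfill$\blacksquare$}

\begin{document}
\title{A short proof for intuitionistic Strong L\"ob logic:
cut-elimination from termination and the slash}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Cut-elimination from termination and the slash}
\institute{}
\maketitle

\begin{abstract}
Shillito, van der Giessen, Gor\'e and Iemhoff showed that cut is admissible
in their strongly terminating sequent calculus $\G$ for intuitionistic Strong
L\"ob logic. We give a short, syntactic and constructive proof of this
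theorem. A variant of Aczel's slash shows that every sequent deducible in the
Hilbert calculus is the conclusion of a rule of $\G$ with deducible premises.
Since the rules terminate, repeating this step builds a cut-free proof. The
argument needs no admissible structural rules, no permutations of cuts, no
second sequent calculus and no Kripke models. It also shows that the diagonal
formula can be erased from both modal rules.

\keywords{Intuitionistic provability logic, Cut-elimination, Aczel slash,
Terminating sequent calculi, Proof theory.}
\end{abstract}

\section{Introduction}

Reading $\Box$ as provability in Peano Arithmetic leads to G\"odel-L\"ob
logic $\sys{GL}$. Over an intuitionistic base one can add the completeness
axiom $\varphi\imp\Box\varphi$ without trivialising the modality. The result
is intuitionistic Strong L\"ob logic $\sys{iSL}$, which is obtained from the
basic intuitionistic modal logic $\sys{iK}$ by adding the single axiom
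$(\Box\varphi\imp\varphi)\imp\varphi$. It has an arithmetical interpretation
for which it is complete~\cite{VisZoe}; see~\cite{VisLit} for a broad account.

A terminating sequent calculus for such a logic presents two obstacles to
cut-elimination. One is the \emph{diagonal formula} $\Box\varphi$, which moves
from the right of the conclusion to the left of the premise in the modal rule,
and which already makes the case of $\sys{GL}$ delicate~\cite{Val,GorRam}. The
other comes from the left implication rules of the terminating calculus
$\sys{G4ip}$~\cite{Dyc92}, for which even the admissibility of contraction
takes work~\cite{DycNeg}.

Van der Giessen and Iemhoff~\cite{GieIem} proved cut-elimination for their
calculus $\sys{G4iSL}$ in two ways. The first passes through a second
calculus, $\sys{G3iSL}$, whose cuts are eliminated by Valentini's method. The
second constructs Kripke countermodels. Shillito, van der Giessen, Gor\'e and
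Iemhoff~\cite{SGGI} then introduced $\G$, in which every backward proof search
terminates, and which was later used to compute uniform
interpolants~\cite{FGGS}. Their proof of cut-admissibility, verified in Coq,
follows~\cite{DycNeg,GorShi}. It first establishes weakening, an unboxing
rule, a series of inversion lemmas, the ordinary left implication rule and
contraction. It then runs a double induction, with cases according to the
last rules of the two given proofs.

Here we derive the theorem of~\cite{SGGI} from termination and one further
fact about the Hilbert calculus for $\sys{iSL}$:
\begin{quote}
\emph{Every deducible sequent is the conclusion of a rule of $\G$ whose
premises are deducible.}
\end{quote}
Termination turns this fact into the completeness of $\G$, and
cut-admissibility follows because deducibility is closed under cut. The fact
itself is proved by one induction on a Hilbert deduction, using a slash in
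which the Strong L\"ob axiom is checked in two lines.

This has three advantages. First, the preparatory lemmas on cut-free proofs
and the analysis of pairs of rules disappear; the admissibility of
contraction becomes a corollary. Second, the same argument proves that $\G$
is equivalent to the Hilbert calculus, for which~\cite{SGGI} also invokes a
Kripke completeness theorem. Third, it shows that the diagonal formula is
redundant. Our proof is constructive and transforms proofs without search. It
does so through Hilbert deductions rather than by local cut reductions, and
it has not been machine-checked.

The ingredients have a history. Induction along the termination order is
Dyckhoff's method for $\sys{G4ip}$~\cite{Dyc92,Dyc18}, extended to modal
logics by Iemhoff~\cite{Iem}; there the next rule is read off a proof in a
calculus already known to admit cut. The slash is due to Kleene~\cite{Kle} and
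Aczel~\cite{Acz}, and reading $\Box$ as deducibility inside such a valuation
goes back at least to Meyer~\cite{Mey}. Our escape clause for implication is
in the spirit of Friedman's translation~\cite{Fri}. A slash is the syntactic
counterpart of adding a root to Kripke models~\cite{Smo}, so the closest
relatives of our key step are the countermodel constructions
of~\cite{PinDyc,GieIem} and the Visser rules for $\sys{iSL}$~\cite{Gie}. Our
contribution is to choose a slash that finds the next rule of $\G$ directly
from a Hilbert deduction.

Section~\ref{sec:prelim} fixes the two calculi, and Section~\ref{sec:rules}
examines the sequent rules inside the Hilbert calculus. Termination is proved
in Section~\ref{sec:term} and cut-elimination in Section~\ref{sec:cut}. No
result of~\cite{SGGI} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax}

Formulae are built from variables $p,q,\dots$ and $\bot$ with $\land$, $\lor$,
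$\imp$ and $\Box$. Capital Greek letters denote finite multisets of formulae,
and a comma denotes multiset sum. Put $\gamma^-=\varphi$ if
$\gamma=\Box\varphi$, and $\gamma^-=\gamma$ if $\gamma$ is not of this form.
The multiset $\Gamma^-$ is obtained by applying this operation to each member
of $\Gamma$.

We use Dyckhoff's \emph{weight}, extended to $\Box$ as in~\cite{GieIem,SGGI}:
\begin{gather*}
w(p)=w(\bot)=1,\qquad w(\Box\varphi)=w(\varphi)+1,\qquad
w(\varphi\land\psi)=w(\varphi)+w(\psi)+2,\\
w(\varphi\lor\psi)=w(\varphi\imp\psi)=w(\varphi)+w(\psi)+1.
\end{gather*}

\subsection{Axiomatic system}

The Hilbert calculus $\sys{iSLH}$ is given in Figure~\ref{fig:hilbert}. We
call its derivations \emph{deductions}, and $\vdash$ always refers to it. A
multiset to the left of $\vdash$ stands for its underlying set.

\begin{figure}[t]
\centering\small
$\begin{array}{ll@{\quad}ll}
A_1 & \varphi\imp(\psi\imp\varphi) & A_6 & (\varphi\land\psi)\imp\varphi\\
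A_2 & (\varphi\imp(\psi\imp\chi))\imp((\varphi\imp\psi)\imp(\varphi\imp\chi))
 & A_7 & (\varphi\land\psi)\imp\psi\\
A_3 & \varphi\imp(\varphi\lor\psi) & A_9 & \bot\imp\varphi\\
A_4 & \psi\imp(\varphi\lor\psi)
 & A_{10} & \Box(\varphi\imp\psi)\imp(\Box\varphi\imp\Box\psi)\\
A_5 & (\varphi\imp\chi)\imp((\psi\imp\chi)\imp((\varphi\lor\psi)\imp\chi))
 & A_{11} & (\Box\varphi\imp\varphi)\imp\varphi\\
A_8 & (\varphi\imp\psi)\imp((\varphi\imp\chi)\imp(\varphi\imp(\psi\land\chi)))
\end{array}$
\[
\irule{Ax}{\varphi\text{ an axiom}}{\Gamma\vdash\varphi}\quad
\irule{El}{\varphi\in\Gamma}{\Gamma\vdash\varphi}\quad
\irule{Nec}{\emptyset\vdash\varphi}{\Gamma\vdash\Box\varphi}\quad
\irule{MP}{\Gamma\vdash\varphi\quad\Gamma\vdash\varphi\imp\psi}{\Gamma\vdash\psi}
\]
\caption{The Hilbert calculus $\sys{iSLH}$.}\label{fig:hilbert}
\end{figure}

The conclusion of \rn{Nec} holds in every context, just as an axiom does. So
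the usual inductions on deductions give \emph{transitivity} (if
$\Delta\vdash\varphi$ and $\Gamma\vdash\delta$ for all $\delta\in\Delta$, then
$\Gamma\vdash\varphi$) and the \emph{deduction theorem}
($\Gamma,\varphi\vdash\psi$ iff $\Gamma\vdash\varphi\imp\psi$). With
$A_1$--$A_9$, ordinary intuitionistic propositional reasoning is therefore
available for $\vdash$, and we use it freely. We need three familiar modal
facts.

\begin{lemma}\label{lem:modal}
For all $\Gamma$ and $\varphi$:
\begin{enumerate}
\item if $\Gamma,\Box\varphi\vdash\varphi$, then $\Gamma\vdash\varphi$;
\item if $\Gamma\vdash\varphi$, then $\Gamma^-\vdash\varphi$;
\item if $\Gamma^-\vdash\varphi$, then $\Gamma\vdash\Box\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the deduction theorem and $A_{11}$.

Next, $\psi\vdash\Box\psi$ for every $\psi$, by an argument of de Jongh
(see~\cite{VisLit}). Let $\theta=\psi\land\Box\psi$. From
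$\emptyset\vdash\theta\imp\psi$, \rn{Nec} and $A_{10}$ give
$\Box\theta\vdash\Box\psi$. Thus $\psi,\Box\theta\vdash\theta$, so
$\psi\vdash\theta$ by item 1, and $\psi\vdash\Box\psi$.

Every $\gamma$ equals $\gamma^-$ or $\Box(\gamma^-)$. In both cases we obtain
$\gamma^-\vdash\gamma$ and $\gamma\vdash\Box(\gamma^-)$. The former gives
item 2. For item 3, let $\Gamma=\gamma_1,\dots,\gamma_n$. Apply \rn{Nec} to
$\emptyset\vdash\gamma_1^-\imp(\cdots\imp(\gamma_n^-\imp\varphi))$ and use
$A_{10}$ $n$ times. This yields
$\Box(\gamma_1^-),\dots,\Box(\gamma_n^-)\vdash\Box\varphi$, and each of these
assumptions follows from $\Gamma$. \qed
\end{proof}

\subsection{Sequent calculus}

A \emph{sequent} $\Gamma\Ra\chi$ consists of a finite multiset $\Gamma$, its
antecedent, and a formula $\chi$, its consequent. Figure~\ref{fig:calculus}
shows $\G$. In~\cite{SGGI} the context of a modal rule is written as
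$\Phi,\Box\Gamma$ with no boxed formula in $\Phi$. Since
$(\Phi,\Box\Gamma)^-=\Phi,\Gamma$, our presentation, which
follows~\cite{FGGS}, has exactly the same rule instances. A sequent is
\emph{provable} if it is the root of a finite tree of rule instances in which
every leaf is an instance of \rn{$\bot$L} or \rn{IdP}. The additive cut rule,
which is not part of $\G$, is
\[
\irule{Cut}{\Gamma\Ra\varphi\qquad\varphi,\Gamma\Ra\chi}{\Gamma\Ra\chi}.
\]

\begin{figure}[t]
\centering\small
$\begin{array}{l@{\qquad}l}
\irule{$\bot$L}{}{\Gamma,\bot\Ra\chi} &
\irule{IdP}{}{\Gamma,p\Ra p}\\[4ex]
\irule{$\land$L}{\Gamma,\varphi,\psi\Ra\chi}{\Gamma,\varphi\land\psi\Ra\chi} &
\irule{$\land$R}{\Gamma\Ra\varphi\quad\Gamma\Ra\psi}{\Gamma\Ra\varphi\land\psi}\\[4ex]
\irule{$\lor$L}{\Gamma,\varphi\Ra\chi\quad\Gamma,\psi\Ra\chi}
  {\Gamma,\varphi\lor\psi\Ra\chi} &
\irule{$\lor$R$_i$}{\Gamma\Ra\varphi_i}{\Gamma\Ra\varphi_1\lor\varphi_2}
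  \ \ (i=1,2)\\[4ex]
\irule{$p{\imp}$L}{\Gamma,p,\varphi\Ra\chi}{\Gamma,p,p\imp\varphi\Ra\chi} &
\irule{$\imp$R}{\Gamma,\varphi\Ra\psi}{\Gamma\Ra\varphi\imp\psi}\\[4ex]
\irule{${\land}{\imp}$L}{\Gamma,\varphi\imp(\psi\imp\chi)\Ra\delta}
  {\Gamma,(\varphi\land\psi)\imp\chi\Ra\delta} &
\irule{${\lor}{\imp}$L}{\Gamma,\varphi\imp\chi,\psi\imp\chi\Ra\delta}
  {\Gamma,(\varphi\lor\psi)\imp\chi\Ra\delta}\\[4ex]
\irule{$\Box{\imp}$L}{\Gamma^-,\psi,\Box\varphi\Ra\varphi\quad\Gamma,\psi\Ra\chi}
  {\Gamma,\Box\varphi\imp\psi\Ra\chi} &
\irule{SLtR}{\Gamma^-,\Box\varphi\Ra\varphi}{\Gamma\Ra\Box\varphi}\\[4ex]
\multicolumn{2}{c}{
\irule{${\imp}{\imp}$L}{\Gamma,\psi\imp\chi\Ra\varphi\imp\psi\quad\Gamma,\chi\Ra\delta}
  {\Gamma,(\varphi\imp\psi)\imp\chi\Ra\delta}}
\end{array}$
\caption{The calculus $\G$. The occurrence of $\Box\varphi$ in a premise of
\rn{$\Box{\imp}$L} or \rn{SLtR} is the diagonal formula.}\label{fig:calculus}
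\end{figure}

\begin{definition}
A sequent $\Gamma\Ra\chi$ is \emph{deducible} if $\Gamma\vdash\chi$. A
\emph{step} for a sequent is an instance of a rule of $\G$ that has this
sequent as its conclusion and all of whose premises, if any, are deducible.
\end{definition}

Our results will follow from the next theorem, proved in
Section~\ref{sec:cut}.

\begin{theorem}\label{thm:equiv}
A sequent is provable in $\G$ if and only if it is deducible.
\end{theorem}

\section{The rules of $\G$ in $\sys{iSLH}$}\label{sec:rules}

We read the sequent rules first downwards and then upwards. Both lemmas are
about deducibility only.

\begin{lemma}[Soundness]\label{lem:sound}
Every sequent provable in $\G+\rn{Cut}$ is deducible.
\end{lemma}

\begin{proof}
We check that each rule preserves deducibility. For \rn{Cut} and the
non-modal rules this is propositional reasoning. In the least obvious case,
\rn{${\imp}{\imp}$L}, we have
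$(\varphi\imp\psi)\imp\chi\vdash\psi\imp\chi$. So the antecedent of the
conclusion yields $\varphi\imp\psi$ by the left premise, hence $\chi$, hence
$\delta$ by the right premise.

For \rn{SLtR}, apply items 1 and 3 of Lemma~\ref{lem:modal}. For
\rn{$\Box{\imp}$L}, let $\Delta=\Gamma,\Box\varphi\imp\psi$. Then
$\Delta^-,\Box\varphi\vdash\psi$, so the left premise gives
$\Delta^-,\Box\varphi\vdash\varphi$. As for \rn{SLtR}, we get
$\Delta\vdash\Box\varphi$. Hence $\Delta\vdash\psi$, and $\Delta\vdash\chi$ by
the right premise. \qed
\end{proof}

\begin{lemma}[Left steps]\label{lem:left}
Let $\Gamma\vdash\chi$ and $\gamma\in\Gamma$. Then $\Gamma\Ra\chi$ has a step
in each of these cases:
\begin{enumerate}
\item $\gamma$ has the form $\bot$, $\alpha\land\beta$, $\alpha\lor\beta$,
$(\alpha\land\beta)\imp\psi$ or $(\alpha\lor\beta)\imp\psi$;
\item $\gamma=p\imp\psi$ and $p\in\Gamma$;
\item $\gamma=(\alpha\imp\beta)\imp\psi$ and $\Gamma\vdash\alpha\imp\beta$;
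\item $\gamma=\Box\alpha\imp\psi$ and $\Gamma^-\vdash\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_0,\gamma$ and apply the left rule for $\gamma$ backwards.
Apart from the left premises in cases 3 and 4, every premise has the form
$\Gamma_0,\Delta\Ra\chi$ with $\Delta\vdash\gamma$, and so is deducible by
transitivity.

In case 3 we have $\beta\imp\psi,\alpha\vdash\gamma$. The hypothesis therefore
gives $\Gamma_0,\beta\imp\psi,\alpha\vdash\alpha\imp\beta$. Hence
$\Gamma_0,\beta\imp\psi,\alpha\vdash\beta$, and so
$\Gamma_0,\beta\imp\psi\vdash\alpha\imp\beta$, as required.

In case 4 the hypothesis reads $\Gamma_0^-,\gamma\vdash\alpha$. Since
$\psi\vdash\gamma$, we get $\Gamma_0^-,\psi,\Box\alpha\vdash\alpha$, as
required. \qed
\end{proof}

\section{Termination of backward proof search}\label{sec:term}

We keep the idea of~\cite{SGGI} that outermost boxes in the antecedent should
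not be counted. Their measure is a list of numbers; by a standard device, a
sum of powers can take its place:
\[
\mu(\Gamma\Ra\chi)\;=\;4^{w(\chi)}+\sum_{\gamma\in\Gamma}4^{w(\gamma^-)}.
\]

\begin{lemma}[Strong termination]\label{lem:term}
If $S'$ is a premise of a rule instance of $\G$ with conclusion $S$, then
$\mu(S')<\mu(S)$.
\end{lemma}

\begin{proof}
Let $\pi$ be the compound formula introduced by the rule. It is either the
consequent of $S$ or a non-boxed member of its antecedent, so it contributes
$4^{w(\pi)}$ to $\mu(S)$. To pass from $S$ to $S'$ we delete $\pi$ and insert
at most three formulae. We may also discard the old consequent or remove
outermost boxes in the antecedent, neither of which increases~$\mu$.

Each inserted formula contributes at most $4^{w(\pi)-1}$. For the diagonal
formula of \rn{SLtR} this holds because its box is not counted. Every other
inserted formula has smaller weight than $\pi$: it is a proper subformula of
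$\pi$, or it is $\varphi\imp(\psi\imp\chi)$ in \rn{${\land}{\imp}$L}, or
$\varphi\imp\chi$ or $\psi\imp\chi$ in \rn{${\lor}{\imp}$L}, or
$\psi\imp\chi$ in \rn{${\imp}{\imp}$L}. As $3\cdot4^{w(\pi)-1}<4^{w(\pi)}$,
the measure drops. \qed
\end{proof}

Thus a branch of a backward search from $S$ contains at most $\mu(S)$
sequents, in whatever order the rules are applied.

\section{Cut-elimination for $\G$}\label{sec:cut}

We now come to the main theorem of~\cite{SGGI}.

\begin{theorem}[Cut-admissibility]\label{thm:cut}
If $\Gamma\Ra\varphi$ and $\varphi,\Gamma\Ra\chi$ are provable in $\G$, then
so is $\Gamma\Ra\chi$.
\end{theorem}

The task is to find a step for each deducible sequent. For the next definition
and two lemmas, fix a deducible sequent $\Gamma\Ra\chi$, and let $\Step$ be the
statement that this sequent has a step.

\begin{definition}[Slash]
We define ``$\varphi$ is \emph{slashed}'', written $|\varphi$, by recursion on
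$\varphi$:
\[
\begin{array}{l@{\quad}c@{\quad}l}
|p & \text{iff} & p\in\Gamma;\\
|\bot & & \text{never};\\
|(\alpha\land\beta) & \text{iff} & |\alpha\text{ and }|\beta;\\
|(\alpha\lor\beta) & \text{iff} & |\alpha\text{ or }|\beta;\\
|(\alpha\imp\beta) & \text{iff} & \Gamma\vdash\alpha\imp\beta,
   \text{ and }|\alpha\text{ implies }(\,|\beta\text{ or }\Step\,);\\
|\Box\alpha & \text{iff} & \Gamma^-\vdash\alpha.
\end{array}
\]
\end{definition}

The alternative $\Step$ lets us stop as soon as a step has been found. It is
there only to keep the proof constructive. A reader who prefers to argue by
contradiction may suppose that $\Step$ is false and ignore it.

\begin{lemma}[Right steps]\label{lem:right}
If $|\varphi$, then $\Gamma\vdash\varphi$ and $\Gamma\Ra\varphi$ has a step.
\end{lemma}

\begin{proof}
The first claim follows by induction on $\varphi$, using
Lemma~\ref{lem:modal}(3) when $\varphi$ is boxed. For the second, take
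\rn{IdP}, \rn{$\land$R}, \rn{$\lor$R$_i$} for a slashed disjunct,
\rn{$\imp$R} or \rn{SLtR}, according to the form of $\varphi$. The premises
for $\land$ and $\lor$ are deducible by the first claim. Those for $\imp$ and
$\Box$ are deducible by the definition of the slash. \qed
\end{proof}

\begin{lemma}\label{lem:slash}
If $\Gamma\vdash\varphi$, then $|\varphi$ or $\Step$.
\end{lemma}

\begin{proof}
We use induction on the deduction of $\Gamma\vdash\varphi$, with cases
according to its last rule.

\smallskip\noindent\textbf{(MP)} The premises are $\Gamma\vdash\alpha$ and
$\Gamma\vdash\alpha\imp\varphi$. By the induction hypothesis, either $\Step$
holds or both formulae are slashed. In the latter case the clause for $\imp$
gives $|\varphi$ or $\Step$. We call such a use of this clause an
\emph{application}.

\smallskip\noindent\textbf{(Nec)} Here $\varphi=\Box\alpha$ and
$\emptyset\vdash\alpha$. So $\Gamma^-\vdash\alpha$, that is, $|\varphi$.

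\smallskip\noindent\textbf{(El)} Here $\varphi\in\Gamma$. If $\varphi$ is a
variable, it is slashed. If $\varphi=\Box\alpha$, then $\alpha\in\Gamma^-$, so
again it is slashed. If $\varphi$ falls under case 1 of Lemma~\ref{lem:left},
then $\Step$ holds. Otherwise $\varphi=\alpha\imp\psi$, where $\alpha$ is
$\bot$, a variable, an implication or a boxed formula. Since
$\Gamma\vdash\varphi$, to obtain $|\varphi$ it suffices to show that $|\alpha$
implies $\Step$. For $\alpha=\bot$ this is vacuous. In the other three cases,
$|\alpha$ supplies the hypothesis of case 2, 3 or 4 of Lemma~\ref{lem:left},
respectively.

\smallskip\noindent\textbf{(Ax)} To show that an axiom
$\alpha_1\imp(\cdots\imp(\alpha_n\imp\beta))$ is slashed, it suffices to derive
``$|\beta$ or $\Step$'' from $|\alpha_1,\dots,|\alpha_n$. Indeed, the clause
for $\imp$ asks in addition only that the tail
$\alpha_{k+1}\imp(\cdots\imp\beta)$ be deducible from $\Gamma$ when
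$\alpha_1,\dots,\alpha_k$ are slashed, and this follows from
Lemma~\ref{lem:right} and \rn{MP}. We go through the axioms, with the letters
of Figure~\ref{fig:hilbert}. Whenever an application yields $\Step$, we are
done.
\begin{itemize}
\item $A_1$, $A_3$, $A_4$, $A_6$ and $A_7$ are immediate from the definition,
and $A_9$ is vacuous.
\item $A_2$: if $\varphi\imp(\psi\imp\chi)$, $\varphi\imp\psi$ and $\varphi$
are slashed, three applications give $|(\psi\imp\chi)$, $|\psi$ and $|\chi$.
\item $A_5$: if $\varphi\imp\chi$, $\psi\imp\chi$ and $\varphi\lor\psi$ are
slashed, one application, to a slashed disjunct, gives $|\chi$.
\item $A_8$: if $\varphi\imp\psi$, $\varphi\imp\chi$ and $\varphi$ are slashed,
two applications give $|(\psi\land\chi)$.
\item $A_{10}$: if $\Gamma^-\vdash\varphi\imp\psi$ and $\Gamma^-\vdash\varphi$,
then $\Gamma^-\vdash\psi$.
\item $A_{11}$: if $|(\Box\varphi\imp\varphi)$, then
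$\Gamma\vdash\Box\varphi\imp\varphi$, so $\Gamma\vdash\varphi$ by $A_{11}$
itself. Lemma~\ref{lem:modal}(2) gives $\Gamma^-\vdash\varphi$, that is,
$|\Box\varphi$. One application gives $|\varphi$. \qed
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:step}
Every deducible sequent has a step.
\end{proposition}

\begin{proof}
Form the slash for the given sequent $\Gamma\Ra\chi$. By
Lemma~\ref{lem:slash}, $|\chi$ or $\Step$. By Lemma~\ref{lem:right}, the first
alternative implies the second. \qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:equiv} and~\ref{thm:cut}]
Provable sequents are deducible by Lemma~\ref{lem:sound}. We show that every
deducible sequent $S$ is provable by induction on $\mu(S)$. Take a step for
$S$, by Proposition~\ref{prop:step}. Its premises are deducible and, by
Lemma~\ref{lem:term}, of smaller measure. So they are provable, and hence so
is $S$. This proves Theorem~\ref{thm:equiv}.

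If the two premises of a cut are provable, its conclusion is deducible by
Lemma~\ref{lem:sound}, and therefore provable by Theorem~\ref{thm:equiv}.
This proves Theorem~\ref{thm:cut}. \qed
\end{proof}

The argument also removes all cuts from a proof at once.

\begin{theorem}[Cut-elimination]\label{thm:elim}
Every proof in $\G+\rn{Cut}$ can be effectively transformed into a proof in
$\G$ of the same sequent.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sound} translates the proof into a deduction, and the proof of
Theorem~\ref{thm:equiv} turns that deduction into a cut-free proof. To see
that this is effective, read $\Gamma\vdash\varphi$ as the type of deductions,
$\Step$ as the type of rule instances for the fixed sequent equipped with
deductions of their premises, and ``and'', ``or'' and ``implies'' as products,
sums and function types. We have used only recursion on formulae, on
derivations and on natural numbers, together with case distinctions on syntax
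and on sums. In particular, Proposition~\ref{prop:step} computes its step from
the given deduction, with no test of provability and no backtracking. \qed
\end{proof}

Any rule that preserves deducibility is admissible in $\G$, by
Theorem~\ref{thm:equiv}. This covers weakening, contraction, multiplicative
cut, the ordinary left implication rule and, by Lemma~\ref{lem:modal}(2), the
passage from $\Gamma\Ra\chi$ to $\Gamma^-\Ra\chi$. We do not recover the
height bounds that~\cite{SGGI} proves for some of these rules, nor do we need
them.

Finally, the steps we constructed made no use of the diagonal formula.

\begin{corollary}\label{cor:diag}
Replace the two modal rules of $\G$ by
\[
\dfrac{\Gamma^-\Ra\varphi}{\Gamma\Ra\Box\varphi}
\qquad\text{and}\qquad
\dfrac{\Gamma^-,\psi\Ra\varphi\qquad\Gamma,\psi\Ra\chi}
      {\Gamma,\Box\varphi\imp\psi\Ra\chi}.
\]
The resulting calculus is strongly terminating, proves exactly the deducible
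sequents, and admits cut.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:modal}(1), $\Delta,\Box\varphi\Ra\varphi$ is deducible if and
only if $\Delta\Ra\varphi$ is. So Lemma~\ref{lem:sound} and
Proposition~\ref{prop:step} hold for the new rules. Erasing a formula from a
premise lowers $\mu$, so Lemma~\ref{lem:term} holds too. The proof of
Theorems~\ref{thm:equiv} and~\ref{thm:cut} uses nothing else. \qed
\end{proof}

\section{Conclusion}

Cut-elimination for $\G$ comes down to two facts: a slash finds a last rule
for every deducible sequent, and a numerical measure shows that this can only
be repeated finitely often. The two usual obstacles never arise, because
contraction and L\"ob's principle are used only in the Hilbert calculus, where
they are immediate.

A natural next task is to formalise the argument and compare the extracted
program with that of~\cite{SGGI}. One may also ask whether the rules of
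Corollary~\ref{cor:diag} lead to smaller uniform interpolants than those
of~\cite{FGGS}. Our treatment of $A_{11}$ relies on the completeness axiom
through Lemma~\ref{lem:modal}(2), so logics without that axiom would need a
different clause for $\Box$.

\end{document}
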